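\documentclass[11pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\bn}{\mathbf n}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\fin}{\hfill$\diamond$}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cre}{cr}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{conj}{Conjecture}

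\begin{document}
\title{Twisted Homological Stability without Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Randal-Williams and Wahl conjectured that if a sequence of automorphism groups in a homogeneous category satisfies homological stability for all coefficient systems of finite degree, then its spaces of destabilizations become highly connected. We disprove this conjecture in two ways, using $\FI$-modules and Schur functors. For a class of families built from Schur functors of groups, we determine exactly when stability holds and exactly when connectivity holds. This gives counterexamples which are linear over $\Z$ and of type $F_\infty$. We also show that the discrete groups $\Diff(\R^n)$ satisfy all the conclusions of the Randal-Williams--Wahl theorem, although their spaces of destabilizations have uncountably many components.
\end{abstract}

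\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Symmetric groups, general linear groups and mapping class groups all come in sequences of the form $G_n=\Aut(A\oplus X^{\oplus n})$, and the standard way to prove homological stability for such a sequence is to let $G_n$ act on a highly connected complex. Randal-Williams and Wahl \cite{RWW} showed that in a \emph{homogeneous category} there is a canonical choice of complex, the space of destabilizations $W_n=W_n(A,X)_\bullet$. If its connectivity grows linearly, then the groups $G_n$ satisfy stability for all coefficient systems of finite degree, also after twisting by the abelianization. Their method was extended to moduli spaces by Krannich \cite{Kr}, and the connectivity hypothesis has been studied further by Patzt \cite{Pa} and Randal-Williams \cite{RW}. In applications, connectivity is usually the hard part, and Randal-Williams and Wahl conjectured that it cannot be avoided:

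\begin{conj}[{\cite[Conjecture C]{RWW}}]
Let $A$ and $X$ be objects of a homogeneous category. If the groups $\Aut(A\oplus X^{\oplus n})$ satisfy homological stability for all the twisted coefficient systems of \cite[Theorem A]{RWW}, then the connectivity of $W_n(A,X)_\bullet$ tends to infinity with $n$.\fin
\end{conj}

In this paper we show that the conjecture is false. To our knowledge, no counterexample was previously known. We call its hypothesis \emph{twisted homological stability}, and recall the definitions in Section \ref{sec:FI}. All our categories are symmetric monoidal, and $A$ is the unit.

The stability criterion in Theorem \ref{thmA} is modeled on the work of Lindell and Saleh \cite{LS} on homotopy automorphisms of wedge sums and connected sums. They make the automorphisms of an $S$-fold sum into an $\FI$-object, by extending by the identity, and express its Lie model through Schur functors. These Schur functors have components of every arity, but each \emph{degree} involves only finitely many arities, and this yields stability. We apply the same mechanism to groups, with homological degree in the role of the grading. Twisted stability turns out to need only a bound on the arity in each degree, whereas connectivity needs an absolute bound.

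Given a sequence of groups $K=(K(1),K(2),\ldots)$ and a finite set $U$, put
$$\K(U):=\prod_{\varnothing\ne S\subseteq U}K(|S|).$$
Permutations of $U$ act by permuting the factors. Writing $\bn=\{1,\ldots,n\}$, the groups $\K(\bn)\rtimes\Sigma_n$ are the automorphism groups of a homogeneous category. Our first main result is the following:

\begin{restatable}{thmx}{theoremA}\label{thmA}
Let $K$ be a sequence of perfect groups and let $G_n=\K(\bn)\rtimes\Sigma_n$.
\begin{itemize}
\item[(a)] The groups $G_n$ satisfy twisted homological stability if and only if, for each $i\ge1$, we have $H_i(K(s);\Z)=0$ for all but finitely many $s$. If every $K(s)$ is acyclic, then for coefficients of degree $r$ at $N$ the stabilization map on $H_i$ is an isomorphism for $n>(i+2)\max(2r,N,3)$.
\item[(b)] The connectivity of $W_n$ tends to infinity if and only if $K(s)$ is trivial for all but finitely many $s$. For $n\ge2$, the set $\pi_0(W_n)$ is in bijection with $K(n)$.\fin
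\end{itemize}
\end{restatable}

Any non-trivial acyclic group thus gives a counterexample. One may arrange that each $G_n$ is linear over $\Z$ and of type $F_\infty$ (Corollary \ref{cor:linear}).

The conjecture also fails for a classical family. Let $\Diff(\R^n)$ be the group of all $C^\infty$-diffeomorphisms of $\R^n$, considered as a discrete group. Cartesian product makes these groups the automorphism groups of a homogeneous category, with stabilization maps $g\mapsto g\times\mathrm{id}_\R$.

\begin{restatable}{thmx}{theoremB}\label{thmB}
Let $G_n=\Diff(\R^n)$.
\begin{itemize}
\item[(a)] Let $F$ be a coefficient system of degree $r$ at $N$, possibly twisted by the abelianization. For $n\ge\max(N,1)$, the map
$$H_i(G_n;F^\circ_n)\to H_i(G_{n+1};F^\circ_{n+1})$$
is surjective for $i\le n$ and an isomorphism for $i\le n-1$.
\item[(b)] For every $n\ge2$, the space $W_n$ has uncountably many components.\fin
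\end{itemize}
\end{restatable}

The range in (a) contains all the ranges of \cite[Theorem A]{RWW}. So the conjecture remains false if its hypothesis is understood to include those ranges.

\begin{rmk}
The two theorems complement each other. In Theorem \ref{thmA} there are enough coefficient systems to detect every group element, but the slope that we obtain depends on the coefficients. In Theorem \ref{thmB} the range is uniform, because every coefficient system of finite degree turns out to be eventually constant.

Stability for $\Diff(\R^n)$ with constant coefficients is a direct consequence of theorems of Segal, McDuff and Haefliger (Theorem \ref{thm:segal}), and is not new. The proof of Theorem \ref{thmB}(b) adapts the count of Taylor coefficients that goes back to Hilbert's remarks on his thirteenth problem \cite{Hi}. The $\FI$-homology that we use is that of Church and Ellenberg \cite{CE}, extended to complexes as in \cite{CMNR,GL}. Changing the group and the coefficients one at a time, as in Proposition \ref{prop:cross}, is a device of Dwyer \cite{Dw} and van der Kallen \cite{vdK}.

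We do not decide the conjecture for families of \emph{finite} groups. By Theorem \ref{thmA}, it can only hold for these if there is an $i_0$ such that every non-trivial finite group has non-zero integral homology in some degree $1\le i\le i_0$.\fin
\end{rmk}

\subsection{Structure of the paper}
Section \ref{sec:FI} recalls the setting of the conjecture and proves an operator identity for coefficient systems of finite degree, which is used for both main theorems. Section \ref{sec:sym} gives a stability criterion for complexes of $\FI$-modules. Theorem \ref{thmA} is proved in Section \ref{sec:schur} and Theorem \ref{thmB} in Section \ref{sec:diff}.

\section{Homogeneous categories, FI-modules and coefficient systems}\label{sec:FI}

\subsection{Conventions}
We write $\FI$ for the category of finite sets and injections, and $\Sigma(U)$ for the symmetric group of $U$. An $\FI$-module \cite{CEF}, $\FI$-group or $\FI$-complex is a functor from $\FI$ to abelian groups, groups or non-negatively graded chain complexes, respectively. The normalized bar complex of a group $G$ with coefficients in $M$ is denoted by $C_*(G;M)$. A group is \emph{acyclic} if its reduced integral homology vanishes.

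\subsection{Spaces of destabilizations}

\begin{dfn}
A \emph{symmetric family} is an $\FI$-group $U\mapsto G_U$ with injective structure maps and $G_\varnothing=1$, together with natural inclusions $\Sigma(U)\le G_U$, such that
\begin{enumerate}
\item the automorphism of $G_U$ induced by $\sigma\in\Sigma(U)$ is conjugation by $\sigma$, and
\item the subgroups $G_S,G_T\le G_U$ commute whenever $S,T\subseteq U$ are disjoint.\fin
\end{enumerate}
\end{dfn}

Write $G_n=G_\bn$. The maps $G_m\times G_n\to G_{m+n}$ and the block permutations make $\bigsqcup_{n\ge0}G_n$ a symmetric monoidal groupoid. Its monoid of objects is $\mathbb N$, which has cancellation and no zero divisors, and the maps $G_m\to G_{m+n}$ are injective. By \cite[\S1]{RWW}, it therefore determines a symmetric monoidal homogeneous category $\C$, with objects the natural numbers and $\Hom(m,n)=G_n/G_{n-m}$ for $m\le n$.

The space of destabilizations $W_n=W_n(0,1)_\bullet$ has $p$-simplices $\Hom(p+1,n)=G_n/G_{n-p-1}$. If $\tau$ is the transposition of $n-1$ and $n$, then the edge $gG_{n-2}$ joins the vertices $gG_{n-1}$ and $g\tau G_{n-1}$. This gives:

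\begin{lemma}\label{lem:pi0}
For $n\ge2$ we have $\pi_0(W_n)\cong G_n/L_n$, where $L_n=\langle G_{n-1},\tau\rangle$ is the subgroup generated by $\Sigma_n$ and the groups $G_S$ with $S\subsetneq\bn$.\fin
\end{lemma}

\subsection{Coefficient systems}
A \emph{coefficient system} is a functor from $\C$ to abelian groups. Equivalently, it is an $\FI$-module $U\mapsto F_U$ with actions of $G_U$ extending those of $\Sigma(U)$, such that the structure maps are equivariant and $G_T$ fixes the image of $F_S$ in $F_U$ whenever $S,T\subseteq U$ are disjoint; see \cite[\S4]{RWW}.

For a finite set $B$, let $F^{+B}$ be the shifted system $U\mapsto F_{U\sqcup B}$. Let $\kappa F$ and $\delta F$ be the kernel and cokernel of the natural map $F\to F^{+\{*\}}$. These are again coefficient systems.

\begin{dfn}[{\cite[\S4]{RWW}}]
Let $N\in\Z$. The system $F$ has \emph{degree $-1$ at $N$} if $F_U=0$ whenever $|U|\ge N$. For $r\ge0$, it has \emph{degree $r$ at $N$} if $\kappa F$ has degree $-1$ at $N$ and $\delta F$ has degree $r-1$ at $N-1$.\fin
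\end{dfn}

Since shifting commutes with $\kappa$ and $\delta$, if $F$ has degree $r$ at $N$, then $F^{+B}$ has degree $r$ at $N-|B|$. Systems of degree $-1$ are trivially stable, so we will assume $r\ge0$ except in inductions.

Let $G_\infty^{ab}$ be the abelianization of $\bigcup_n G_n$. If $F$ takes values in $\Z[G_\infty^{ab}]$-modules, then $G_n$ has a second action on $F_n$, commuting with the first, and $F_n^\circ$ denotes $F_n$ with the diagonal action. Ordinary coefficient systems are included, by letting $G^{ab}_\infty$ act trivially.

\begin{dfn}
The groups $G_n$ satisfy \emph{twisted homological stability} if, for each such $F$ of finite degree and each $i$, the map $H_i(G_n;F_n^\circ)\to H_i(G_{n+1};F^\circ_{n+1})$ is an isomorphism for all large $n$.\fin
\end{dfn}

\begin{thm}[{\cite[Theorem A]{RWW}}]\label{thm:RWW}
Suppose that $W_n$ is $\frac{n-2}{k}$-connected for all $n\ge1$, where $k\ge2$, and let $F$ have degree $r$ at $N$. For $n>N$, the stabilization map on $H_i(G_n;F_n)$ is surjective for $i\le\frac nk-r$ and bijective for $i\le\frac nk-r-1$. If $k\ge3$ and $n>2N$, the stabilization map on $H_i(G_n;F^\circ_n)$ is surjective for $i\le\frac{n+2}k-r-1$ and bijective for $i\le\frac{n+2}k-r-2$.\fin
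\end{thm}

\subsection{Cross effects}
Let $U$ be a finite set, and let $T\mapsto E(T)$ be a cube of complexes indexed by the subsets of $U$. Its \emph{total complex} is
$$\bigoplus_{T\subseteq U}E(T)\otimes\det(U\smallsetminus T),$$
where $\det(A)$ is the top exterior power of $\Z^A$, placed in degree $|A|$. The differential is the sum of the internal differential and the Koszul differential, which moves an element of $U\smallsetminus T$ into $T$. When $E$ is an $\FI$-complex, we denote this total complex by $\cre_UE$. Its homology is the $\FI$-hyperhomology of $E$, evaluated at $U$. For an $\FI$-module $F$, the group $H_0(\cre_UF)$ is the quotient of $F_U$ by the images of the $F_T$ with $T\subsetneq U$.

\begin{lemma}\label{lem:crF}
If $F$ has degree $r$ at $N$, then $H_q(\cre_UF)=0$ whenever $|U|>r$ and $|U|\ge N+q$.
\end{lemma}

\begin{proof}
For $r=-1$, the complex itself vanishes in degree $q$. For $r\ge0$, write $U=U'\sqcup\{*\}$. Then $\cre_UF$ is the cone of $\cre_{U'}F\to\cre_{U'}F^{+\{*\}}$, so there is an exact sequence
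$$H_{q-1}(\cre_{U'}\kappa F)\to H_q(\cre_UF)\to H_q(\cre_{U'}\delta F).$$
The outer terms vanish by induction on $r$.
\end{proof}

The following says that a system of finite degree cannot detect a dependence on many disjoint sets of coordinates. For $g\in G_U$, let $\Ad g$ denote conjugation by $g$ on $\End(F_U)$.

\begin{prop}\label{prop:identity}
Let $F$ have degree $r$ at $N$. Let $S_1,\ldots,S_m\subseteq U$ be pairwise disjoint subsets whose union misses at least $N$ elements of $U$, and let $g_j\in G_{S_j}$.
\begin{itemize}
\item[(a)] If $m\ge r+1$, then $(g_1-1)\cdots(g_m-1)=0$ on $F_U$.
\item[(b)] If $m\ge2r+1$, then $(\Ad g_1-1)\cdots(\Ad g_m-1)=0$ on $\End(F_U)$.
\end{itemize}
\end{prop}

\begin{proof}
(a): Let $B$ be the complement of the union. The system $F^{+B}$ has degree $r$ at $N-|B|\le0$. By Lemma \ref{lem:crF} with $q=0$, the group $F_U$ is therefore spanned by the images of the $F_{B\cup T}$ with $T\subseteq U\smallsetminus B$ and $|T|\le r$. For each such $T$, some $S_j$ is disjoint from $B\cup T$, so $g_j-1$ kills the image. Since the $g_j$ commute, so does the product.

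(b): We have $(\Ad g-1)\phi=\big((g-1)\phi-\phi(g-1)\big)g^{-1}$. On expanding the product, every term has at least $r+1$ of the factors $g_j-1$ on the same side of $\phi$, and so vanishes by (a).
\end{proof}

\section{Homological stability for FI-complexes}\label{sec:sym}

In this section, we show that symmetric groups satisfy stability with coefficients in an $\FI$-complex that involves only finitely many arities in each degree.

If $D$ is a complex with a $\Sigma_m$-action, considered as a functor on $m$-element sets and bijections, then $U\mapsto\bigoplus_{V\subseteq U,\,|V|=m}D(V)$ is an $\FI$-complex. It is the multilinear part of the Schur functor $D\otimes_{\Sigma_m}(\Z^U)^{\otimes m}$, and we say that it has \emph{arity} $m$. Every $\FI$-complex is built from these, by the following standard construction.

\begin{lemma}\label{lem:filtration}
Every $\FI$-complex $E$ is naturally quasi-isomorphic to an $\FI$-complex $\widetilde E$ with an increasing filtration, finite on each $U$, whose $m$th quotient is $U\mapsto\bigoplus_{V\subseteq U,\,|V|=m}\cre_VE$.
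\end{lemma}

\begin{proof}
Put $\widetilde E(U)=\bigoplus_{T\subseteq V\subseteq U}E(T)\otimes\det(V\smallsetminus T)$. Give it the internal differential plus the Koszul differential in which an element $u\in V\smallsetminus T$ acts as the difference of two operations: adding $u$ to $T$, and deleting $u$ from $V$. Filtering by $|V|$ gives the stated quotients.

The maps $E(T)\to E(U)$ on the summands with $T=V$ define a natural chain map $\widetilde E(U)\to E(U)$. It restricts to an isomorphism on the subcomplex where $T=U$. Filter the quotient by this subcomplex according to $|T|$. The piece belonging to $T\ne U$ is the tensor product of $E(T)$ with the augmented chain complex of a non-empty simplex, so it is acyclic.
\end{proof}

Now let $E$ be an $\FI$-complex of $\Z[\Z/2]$-modules. We write $E^\circ$ for the result of twisting the action of each symmetric group by the sign homomorphism to $\Z/2$.

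\begin{prop}\label{prop:criterion}
Fix $n,i\ge0$, and suppose that $H_q(\cre_{\mathbf m}E)=0$ whenever $q\le i$ and $m\ge n-3(i-q)$. Then the relative hyperhomology group
$$H_i\big(\Sigma_{n+1},\Sigma_n;E(\mathbf{n+1})^\circ,E(\bn)^\circ\big)$$
vanishes.
\end{prop}

\begin{proof}
For the family of symmetric groups, $W_n$ is the complex of injective words, which is $(n-2)$-connected. Theorem \ref{thm:RWW} with $k=3$ and $r=N=0$ therefore gives
\begin{equation}\label{eq:sign}
H_j(\Sigma_{l+1},\Sigma_l;M)=0\quad\text{for }3j<l,
\end{equation}
whenever $\Sigma_{l+1}$ acts on $M$ through the sign.

It is enough to treat each quotient in Lemma \ref{lem:filtration}. Those of arity $m>n+1$ contribute nothing. Arity $n+1$ contributes $H_i(\Sigma_{n+1};(\cre_{\mathbf{n+1}}E)^\circ)$, which vanishes by the hypothesis. For $m\le n$, put $l=n-m$. By Shapiro's lemma, the contribution is
$$H_i\big(\Sigma_m\times\Sigma_{l+1},\Sigma_m\times\Sigma_l;(\cre_{\mathbf m}E)^\circ\big),$$
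where $\Sigma_{l+1}$ acts through the sign. By the hyperhomology and Lyndon--Hochschild--Serre spectral sequences, it suffices that $H_j(\Sigma_{l+1},\Sigma_l;H_q(\cre_{\mathbf m}E)^\circ)=0$ for $j+q\le i$. If the coefficient group is non-zero, then $l>3(i-q)\ge3j$, and \eqref{eq:sign} applies.
\end{proof}

\section{Schur functors of groups}\label{sec:schur}

Throughout this section, $K$ is a sequence of perfect groups. We write $K_S$ for the factor of $\K(U)$ indexed by $S$. Extension by the identity makes $\K$ an $\FI$-group, and $G_U=\K(U)\rtimes\Sigma(U)$ is a symmetric family. Since $\K(U)$ is perfect, $G_\infty^{ab}=\Z/2$, detected by the sign.

\subsection{Coefficient systems see bounded arity}

\begin{prop}\label{prop:invisible}
Let $F$ have degree $r$ at $N$. If $S\subseteq U$ and $|S|>\max(2r,N)$, then $K_S$ acts trivially on $F_U$.
\end{prop}

\begin{proof}
Since $|U|\ge N$, the structure maps out of $F_U$ are injective, so we may enlarge $U$ as we please. Choose disjoint transpositions $\tau_1,\ldots,\tau_{2r+1}$, each exchanging an element of $S$ with an element of $U\smallsetminus S$, and assume that at least $N$ elements are fixed by all of them.

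Let $\rho$ denote the action on $F_U$, and let $k\in K_S$. Proposition \ref{prop:identity}(b) expresses $\rho(k)$ as an integral combination of the operators $\rho(\tau k\tau^{-1})$, where $\tau$ is a product of a non-empty set of the $\tau_j$. Each $\tau k\tau^{-1}$ lies in the factor $K_{\tau S}$, and $\tau S\ne S$, so it commutes with $K_S$. Hence $\rho(k)$ commutes with $\rho(K_S)$. The group $\rho(K_S)$ is thus both abelian and perfect, so it is trivial.
\end{proof}

\subsection{Bounding the arity in each degree}
For a finite set $J$ and a $\K(J)$-module $M$, let $D(J;M)$ be the total complex of the cube $T\mapsto C_*(\K(T);M)$, for $T\subseteq J$. The next lemma is the analogue for groups of the weight estimate for Schur functors in \cite[\S2]{LS}.

\begin{lemma}\label{lem:cube}
Let $p\ge0$ and $b\ge1$. Suppose that for all $S\subseteq J$ with $|S|>b$, the group $K_S$ acts trivially on $M$ and has $H_j(K_S;\Z)=0$ for $1\le j\le p$. If $|J|>pb$, then $H_p(D(J;M))=0$.
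\end{lemma}

\begin{proof}
Order the subsets of $J$. By the Eilenberg--Zilber theorem, we may compute $C_*(\K(T);M)$, naturally in $T$, using the tensor product of the normalized bar resolutions of the factors $K_S$. As a graded group, the resulting complex is
$$\bigoplus_{\E}D_\E,\qquad D_\E=M\otimes\bigotimes_{S\in\E}\overline C_*(K_S),$$
where $\E$ ranges over the sets of non-empty subsets of $T$, and $\overline C_*(K_S)$ is the positive-degree part of $C_*(K_S;\Z)$. The differential maps $D_\E$ into the sum of the $D_{\E'}$ with $\E'\subseteq\E$. We may thus filter by $|\E|$, and regard each $D_\E$ as a complex.

In the associated graded cube, the summand $D_\E$ is present exactly at those $T$ which contain $\bigcup\E$, and the maps between its copies are identities. Its total complex is therefore acyclic, unless $\bigcup\E=J$, in which case it is $D_\E$.

Suppose that $\bigcup\E=J$. Since $|J|>pb$, either $|\E|>p$, or some $S\in\E$ has $|S|>b$. In the first case, $D_\E$ is concentrated in degrees above $p$. In the second, $K_S$ acts trivially on $M$, so $D_\E\cong D_{\E\smallsetminus\{S\}}\otimes\overline C_*(K_S)$ as complexes. The last factor is a complex of free abelian groups without homology in degrees $\le p$. In both cases $H_p(D_\E)=0$.
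\end{proof}

\begin{prop}\label{prop:cross}
Let $F$ have degree $r$ at $N$, and let $E$ be the $\FI$-complex $U\mapsto C_*(\K(U);F_U)$. Let $b\ge\max(2r,N,1)$ be such that $H_j(K(s);\Z)=0$ for $1\le j\le q$ and $s>b$. Then $H_q(\cre_UE)=0$ whenever $|U|>(q+1)b$.
\end{prop}

\begin{proof}
For a decomposition $U=I\sqcup J\sqcup L$, let $X(I,J,L)$ be the total complex of the cube
$$T\longmapsto C_*\big(\K(T\smallsetminus I);F_{T\cup J}\big),\qquad T\subseteq U.$$
Only the coefficients vary in the directions of $I$, and only the group varies in the directions of $J$. We have $X(\varnothing,\varnothing,U)=\cre_UE$. For $u\in L$, the map in direction $u$ factors by first enlarging the coefficients and then the group. The cones of the two factors and of the composite form an exact triangle
$$X(I\cup\{u\},J,L\smallsetminus\{u\})\to X(I,J,L)\to X(I,J\cup\{u\},L\smallsetminus\{u\}).$$
By induction on $|L|$, it suffices to show that $H_q(X(I,J,\varnothing))=0$ whenever $U=I\sqcup J$.

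The complex $X(I,J,\varnothing)$ is obtained by applying $D(J;-)$ to the complex of $\K(J)$-modules $M_*=\cre_I(F^{+J})$. So there is a spectral sequence
$$H_p\big(D(J;H_t(M_*))\big)\Longrightarrow H_{p+t}(X(I,J,\varnothing)).$$
Suppose that a term with $p+t=q$ is non-zero. Since $F^{+J}$ has degree $r$ at $N-|J|$, Lemma \ref{lem:crF} gives $|I|\le r$ or $|I|<N+t$. In either case $|I|\le(t+1)b$. By Proposition \ref{prop:invisible}, the groups $K_S$ with $S\subseteq J$ and $|S|>b$ act trivially on $M_*$, so Lemma \ref{lem:cube} gives $|J|\le pb$. Hence $|U|\le(q+1)b$, a contradiction.
\end{proof}

\subsection{Connectivity in bounded arity}
The following is not needed for the counterexample, but it shows that unbounded arity is the only obstruction to connectivity.

\begin{prop}\label{prop:bounded}
If $b\ge1$ and $K(s)=1$ for all $s>b$, then $W_n$ is $\frac{n-1-b}{b}$-connected.
\end{prop}

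\begin{proof}
The vertices of $W_n$ are the pairs $(u,k\K(\bn\smallsetminus\{u\}))$, with $u\in\bn$ and $k\in\K(\bn)$. From this description, the two vertices of an edge are distinct and the maps $\Hom(1,n-1)\to\Hom(1,n)$ are injective. That is, $\C$ is locally standard. Let $Y_n$ be the simplicial complex formed by the vertex sets of the simplices of $W_n$. For a locally standard symmetric monoidal homogeneous category and $a,k\ge1$, if $Y_n$ is $\frac{n-a}k$-connected for all $n$, then so is $W_n$ \cite[Proposition 2.9 and Theorem 2.10]{RWW}. It thus suffices to show that $Y_n$ is $(p-1)$-connected for $n>pb$.

The complex $Y_n$ is the nerve of the covering of $\K(\bn)$ by the cosets of the subgroups $\K(\bn\smallsetminus\{u\})$. Its augmented chain complex, shifted up by one, is the total complex of the cube $T\mapsto\Z[\K(\bn)/\K(T)]$. This is quasi-isomorphic to $D(\bn;\Z[\K(\bn)])$. By Lemma \ref{lem:cube}, we get $\widetilde H_{p-1}(Y_n)=0$ for $n>pb$.

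Such a nerve is simply connected if the group is the amalgam of the subgroups along their pairwise intersections \cite[Theorem 2.4]{AH}. This holds for $n>2b$, since any two non-trivial factors $K_S$ and $K_{S'}$ then lie in a common $\K(\bn\smallsetminus\{u\})$. The Hurewicz theorem finishes the proof.
\end{proof}

We can now prove the first main theorem.

\theoremA*

\begin{proof}
Since $\Sigma_n$ fixes the factor $K_{\bn}$ pointwise, projection onto this factor is a split surjection $\pi\colon G_n\to K(n)$. It is trivial on $G_{n-1}$.

(a): Let $i\ge1$. If $H_i(G_{n-1};\Z)\to H_i(G_n;\Z)$ is surjective, then $H_i(\pi)$ is both zero and surjective, so $H_i(K(n);\Z)=0$. The condition is therefore necessary.

Conversely, suppose that it holds. Let $F$ be a system of $\Z[\Z/2]$-modules of degree $r$ at $N$, and fix $i$. Choose $b\ge\max(2r,N,3)$ such that $H_j(K(s);\Z)=0$ for $1\le j\le i+1$ and $s>b$. With $E$ as in Proposition \ref{prop:cross}, we have
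$$H_*(G_n;F^\circ_n)\cong H_*(\Sigma_n;E(\bn)^\circ),$$
compatibly with stabilization. Let $n>(i+2)b$ and $q\le i'\le i+1$. If $m\ge n-3(i'-q)$, then $m>(q+1)b$ because $b\ge3$, and so $H_q(\cre_{\mathbf m}E)=0$. By Proposition \ref{prop:criterion}, the relative homology of the stabilization map vanishes in all degrees $i'\le i+1$. The map is therefore an isomorphism on $H_i$. If every $K(s)$ is acyclic, we may take $b=\max(2r,N,3)$.

(b): For $n\ge2$, the subgroup $L_n$ of Lemma \ref{lem:pi0} is the kernel of $\pi$, so $\pi_0(W_n)\cong K(n)$. In particular, $W_n$ is disconnected whenever $K(n)\ne1$. The converse implication is Proposition \ref{prop:bounded}.
\end{proof}

\begin{cor}\label{cor:linear}
There is a symmetric family satisfying twisted homological stability, such that $W_n$ is disconnected for all $n\ge2$, and such that each $G_n$ is of type $F_\infty$, is linear over $\Z$, and acts faithfully on $F_n$ for some coefficient system $F$ of finite degree.
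\end{cor}

\begin{proof}
Let $\Gamma$ be the group with generators $x,y$ and relators
$$x\prod_{j=1}^{100}x^jy^jx^{-j}y^{-j},\qquad y\prod_{j=101}^{200}y^jx^jy^{-j}x^{-j}.$$
No pair of consecutive syllables occurs twice in these cyclic words and their inverses. Thus the relators are not proper powers, and a piece has at most three syllables, hence length at most $600$. Both relators have length over $20000$, so the presentation satisfies $C'(1/6)$. It follows that $\Gamma$ is non-trivial and hyperbolic, and that the presentation complex is aspherical \cite{LyS}. The matrix of exponent sums is the identity, so $\Gamma$ is acyclic. Moreover, $C'(1/6)$-groups are cubulated \cite{Wi}, hence virtually special \cite{Ag}, hence linear over $\Z$ \cite{HW}.

Apply Theorem \ref{thmA} with $K(s)=\Gamma$ for all $s$. The group $G_n$ contains $\Gamma^{2^n-1}$ with finite index, so it is of type $F_\infty$ and linear over $\Z$. Finally, let $F_U=\bigoplus_{S\subseteq U,\,1\le|S|\le n}\Z[K_S]$, where $K_S$ acts by translation on its own summand and trivially on the others. This is a coefficient system of degree $n$ at $0$, and $G_n$ acts faithfully on $F_n$.
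\end{proof}

\section{Diffeomorphisms of Euclidean spaces}\label{sec:diff}

In this section, $G_U=\Diff(\R^U)$. For $S\subseteq U$ we embed $G_S$ in $G_U$ by $g\mapsto g\times\mathrm{id}$, and $\Sigma(U)$ permutes the coordinates. This is a symmetric family.

We will study it through the derivations of the polynomial ring $\R[x_u:u\in U]$. In analogy with the description of the derivations of a free Lie algebra in \cite[\S2]{LS}, these form the Schur functor $\bigoplus_d\R^U\otimes\Sym^d((\R^U)^*)$. The first subsection uses that each summand is spanned by elements involving few coordinates. The second uses how fast the summands grow with $d$.

\subsection{Coefficient systems are eventually constant}

\begin{lemma}\label{lem:shear}
If $F$ has degree $1$ at $N$ and $n\ge\max(N,0)+10$, then $\mathrm{SL}_n(\R)$ acts trivially on $F_n$.
\end{lemma}

\begin{proof}
Write $\R^n=\R^8\times\R^2\times\R^{n-10}$, and let $P$ be the additive group of polynomial maps $\R^8\to\R^2$ of degree at most $4$. There is a homomorphism $P\to G_n$, which sends $p$ to the shear
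$$s_p(x,y,z)=(x,y+p(x),z).$$
Let $\mu(p)\in\End(F_n)$ be the operator $s_p-1$. These operators commute, and we claim that $\mu(p)\mu(q)=0$ for all $p,q\in P$.

The group $P$ is generated by the \emph{monomials} $\ell_1\cdots\ell_jv$, where $0\le j\le4$, the $\ell_a$ are linear forms on $\R^8$, and $v\in\R^2$ is non-zero. Call monomials $p=\ell_1\cdots\ell_jv$ and $q=\ell'_1\cdots\ell'_kv'$ \emph{transverse} if the spans of the $\ell_a$ and of the $\ell'_a$ intersect trivially, and $v,v'$ are linearly independent. In that case, an element of $\mathrm{GL}_8(\R)\times\mathrm{GL}_2(\R)$ conjugates $s_p$ into $G_S$ and $s_q$ into $G_T$, for disjoint $S,T\subseteq\mathbf{10}$. Hence $\mu(p)\mu(q)=0$ by Proposition \ref{prop:identity}(a).

Now let $p$ and $q$ be arbitrary monomials. Substitute $\ell'_a=u_a+(\ell'_a-u_a)$ and $v'=w+(v'-w)$ in $q$, and expand. The span of the $\ell_a$ has codimension at least $4$, so each resulting monomial is transverse to $p$ for all $(u_1,\ldots,u_k,w)$ in a non-empty Zariski open set. Thus $q$ is a sum of monomials transverse to $p$. For fixed $p$, the set of $q\in P$ with $\mu(q)\mu(p)=0$ is a subgroup, since it consists of those $q$ for which $s_q$ fixes $\mu(p)F_n$ pointwise. So $\mu(q)\mu(p)=0$ whenever $p$ is a monomial and $q\in P$. Applying the same observation in the other variable proves the claim.

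The claim implies that $\mu$ is additive. Let $t_a\in G_{\{a\}}$ be translation by $-e_a$. Then $t_as_pt_a^{-1}=s_{p(\,\cdot\,+e_a)}$, so
$$(\Ad t_a-1)\mu(p)=\mu\big(p(\,\cdot+e_a)-p\big).$$
For $v\ne0$, Proposition \ref{prop:identity}(b) now gives
$$0=(\Ad t_1-1)(\Ad t_2-1)(\Ad t_3-1)\,\mu(x_1x_2x_3x_4v)=\mu(x_4v).$$
The shear $s_{x_4v}$ is a linear transvection, and its conjugates in $\mathrm{GL}_n(\R)$ generate $\mathrm{SL}_n(\R)$.
\end{proof}

\begin{prop}\label{prop:constant}
Let $F$ have degree $r$ at $N$. For $n\ge N$, the map $F_n\to F_{n+1}$ is an isomorphism and $G_n$ acts trivially on $F_n$.
\end{prop}

\begin{proof}
We show by induction on $r$ that $F$ has degree $0$ at $N$. Let $r\ge1$. By induction, $\delta F$ has degree $0$ at $N-1$, so $F$ has degree $1$ at $N$, and the maps $(\delta F)_m\to(\delta F)_{m+1}$ are isomorphisms for $m\ge N-1$. It is thus enough to show that $(\delta F)_{n-1}=0$ for one large $n$.

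For large $n$, Lemma \ref{lem:crF} shows that $F_n$ is spanned by the images of the $F_T$ with $|T|=n-1$. The alternating group permutes these images transitively, and it acts trivially on $F_n$ by Lemma \ref{lem:shear}. So the images coincide, and $(\delta F)_{n-1}=0$.

Hence $F$ has degree $0$ at $N$, and all structure maps between sets of size at least $N$ are isomorphisms. If $|U|,|V|\ge N$, then $G_U$ fixes the image of $F_V$ in $F_{U\sqcup V}$, which is everything. It therefore acts trivially on $F_U\cong F_{U\sqcup V}$.
\end{proof}

To compute the homology with such coefficients, we use the following results from foliation theory. Let $G_n^{\mathrm{top}}$ denote $\Diff(\R^n)$ with the weak $C^\infty$-topology. The inclusion $\mathrm O(n)\to G_n^{\mathrm{top}}$ is a homotopy equivalence.

\begin{thm}[Segal \cite{Se}, McDuff \cite{McD}, Haefliger \cite{Ha}]\label{thm:segal}
The homotopy fiber of $BG_n\to BG_n^{\mathrm{top}}$ has the integral homology of $B\overline\Gamma_n$, the classifying space for smooth Haefliger structures of codimension $n$ with trivialized normal bundle. The space $B\overline\Gamma_n$ is $n$-connected.\fin
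\end{thm}

\subsection{Diffeomorphisms of fewer variables do not generate}
Let $J^k_U$ be the Lie group of $k$-jets at $0$ of diffeomorphisms of $\R^U$ fixing $0$. Its Lie algebra is $\bigoplus_{d=1}^k\R^U\otimes\Sym^d((\R^U)^*)$, so
\begin{equation}\label{eq:dim}
\dim J^k_n=n\left(\binom{n+k}{n}-1\right).
\end{equation}
For $n\ge1$, this is a polynomial of degree $n$ in $k$. For $g\in G_n$ and $x\in\R^n$, let $j^k_xg\in J^k_n$ be the jet of $y\mapsto g(x+y)-g(x)$. The chain rule reads $j^k_x(gh)=j^k_{h(x)}g\cdot j^k_xh$. If $h\in G_S$, then $j^k_xh$ lies in the subgroup $J^k_S$ for every $x$.

\begin{prop}\label{prop:index}
For $n\ge2$, the subgroup $L_n$ has uncountable index in $G_n$.
\end{prop}

\begin{proof}
Suppose that the index is countable. Since $\Sigma_n$ permutes the subgroups $G_S$, there is then a countable set $Q\subset G_n$ such that every element of $G_n$ has the form $gh_1\cdots h_m$, with $g\in Q$, $h_a\in G_{S_a}$ and $|S_a|=n-1$. Enumerate the countably many types $(g;S_1,\ldots,S_m)$ by $\nu=1,2,\ldots$. For the $\nu$th type, let $Z^k_\nu$ be the image of the smooth map
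$$\R^n\times J^k_{S_1}\times\cdots\times J^k_{S_m}\to J^k_n,\qquad(x,u_1,\ldots,u_m)\mapsto j^k_xg\cdot u_1\cdots u_m.$$
By the chain rule, $j_0^kf\in Z_\nu^k$ for every $f$ of type $\nu$. By \eqref{eq:dim}, the Hausdorff dimension of $Z^k_\nu$ is at most $n+m\dim J^k_{n-1}$, which is $O(k^{n-1})$ for fixed $\nu$.

We choose integers $1=k_0<k_1<\cdots$ and compatible jets $w_\nu\in J^{k_\nu}_n$, with $w_0$ the identity and $w_\nu\notin Z^{k_\nu}_\nu$ for $\nu\ge1$. Given $w_{\nu-1}$, its preimage in $J_n^k$ is an affine space of dimension $\dim J^k_n-\dim J^{k_{\nu-1}}_n$. This grows like a positive multiple of $k^n$, so for large $k$ the preimage is not contained in $Z^k_\nu$. This allows us to choose $k_\nu$ and $w_\nu$.

By Borel's lemma, there is a smooth map $f_0\colon\R^n\to\R^n$ with $f_0(0)=0$ whose $k_\nu$-jet at $0$ is $w_\nu$ for every $\nu$. Let $\chi$ be a compactly supported smooth function equal to $1$ near $0$, and put
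$$f(x)=x+\chi(x/\varepsilon)\big(f_0(x)-x\big).$$
Since $f_0(x)-x$ vanishes to second order at $0$, the derivative of $f$ is uniformly within $O(\varepsilon)$ of the identity. For small $\varepsilon$, the map $f$ is therefore a diffeomorphism with the same jets at $0$ as $f_0$. It is not of type $\nu$ for any $\nu$, a contradiction.
\end{proof}

We can now prove the second main theorem.

\theoremB*

\begin{proof}
(a): By Theorem \ref{thm:segal}, the homotopy fiber of $BG_n\to BG_n^{\mathrm{top}}\simeq B\mathrm O(n)$ has no reduced homology in degrees $\le n$. The Serre spectral sequence then shows that
$$H_i(G_n;M)\to H_i(B\mathrm O(n);M)$$
is an isomorphism for $i\le n$ and every local system $M$ on $B\mathrm O(n)$. These maps commute with stabilization. Taking $i=1$ and $M=\Z$ shows that $G^{ab}_\infty=\Z/2$, detected by the orientation.

By Proposition \ref{prop:constant}, for $n\ge N$ both $F^\circ_n$ and $F^\circ_{n+1}$ are identified with a single $\Z[\Z/2]$-module $M$, on which diffeomorphisms act through the orientation. In degrees $i\le n$, the stabilization map is thus identified with
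$$H_i(B\mathrm O(n);M)\to H_i(B\mathrm O(n+1);M).$$
The map $B\mathrm O(n)\to B\mathrm O(n+1)$ has homotopy fiber $S^n$, so it is $n$-connected. This gives the stated range.

(b): This follows from Lemma \ref{lem:pi0} and Proposition \ref{prop:index}.
\end{proof}

\end{document}
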